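\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recollapse of closed homogeneous universes]{Sharp pressure bounds for the recollapse of closed homogeneous universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wald proved that a Bianchi IX universe cannot expand forever if its matter satisfies the dominant energy condition and has non-negative average pressure. We determine how negative the pressure may be. Our tools are monotone quantities built from the spatial metric normalized by its trace.

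We prove recollapse for all Bianchi IX perfect fluids, tilted or not, with $p\geq w\rho$ and $w>-1/3$, confirming an expectation of Heinzle and Uggla. For general matter we lower the Lin--Wald bound on the average pressure to $(1-\sqrt3)\rho/3$, which is exactly where the counterexamples of Calogero and Heinzle begin. For isotropic matter and for scalar fields with steep potentials we find the sharp thresholds in every dimension, with any compact homogeneous space other than a torus as spatial slice.
\end{abstract}

\maketitle

\section{Introduction}

The closed-universe recollapse conjecture was formulated by Barrow, Galloway and Tipler \cite{BGT}. It predicts that a closed universe with suitable topology and reasonable matter stops expanding, as the closed Friedmann models do. Part of the problem is to decide which matter is reasonable. For the Friedmann models it suffices that the pressure $p$ and the energy density $\rho$ satisfy $p\geq w\rho$ with $w>-1/3$, a uniform version of the strong energy condition.

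The next case is that of the Bianchi IX models, whose slices are left-invariant metrics on $SU(2)$. Lin and Wald \cite{LW1,LW2} proved that these do not expand forever if the dominant energy condition holds and the average pressure is non-negative. Much less is known for negative pressures. For orthogonal perfect fluids, Heinzle, R\"ohr and Uggla \cite{HRU} covered the whole range $w>-1/3$ under the assumption of local rotational symmetry. Heinzle and Uggla \cite[Section 2, footnote 3]{HU} expected this assumption to be superfluous and noted that a proof was missing. For anisotropic matter the strong energy condition is not enough: for each $w$ with $-1/3<w<(1-\sqrt3)/3$, Calogero and Heinzle \cite{CH} found ever-expanding Bianchi IX models with average pressure $w\rho$ which satisfy the dominant energy condition. The interval $(1-\sqrt3)/3\leq w<0$ lies between their examples and the theorem of Lin and Wald. A third source of negative pressure is a scalar field with potential $e^{-\lambda\phi}$. Here inflating solutions exist for $\lambda^2<2$ \cite{KM}, while for $\lambda^2>2$ van den Hoogen and Olasagasti \cite{HO} found that expanding Bianchi IX models do not isotropize. We know of no proof that the latter models recollapse.

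In this article we settle these three cases. The method is to normalize the spatial metric by its trace, so that its eigenvalues range over a simplex, and to use the result as a weight for averaging the evolution equations. The curvature terms then acquire a sign, and the remaining terms combine into squares. The metric need not be diagonal, and for isotropic matter the argument works on any compact homogeneous space other than a torus.

We consider spacetimes $(I\times M,-dt^2+g(t))$, where $M=G/H$ is an $n$-dimensional homogeneous space of a compact connected Lie group, $n\geq3$, and each $g(t)$ is $G$-invariant. We call them \emph{closed homogeneous universes}. Units are chosen so that the Einstein tensor equals the stress-energy tensor, and $p_1,\dots,p_n$ denote the principal pressures. The universe \emph{expands forever} if $I$ contains a half-line $[t_0,\infty)$ on which the slices have positive mean curvature. As in \cite{LW2}, a recollapse theorem is a theorem which excludes this. Our main results are the following.

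\begin{mainthm}[Section \ref{sec:iso}]\label{thm:A}
A closed homogeneous universe whose slices are not tori does not expand forever in either of the following cases:
\begin{enumerate}[(i)]
\item $\rho\geq0$ and $p_1=\dots=p_n\geq w\rho$, for a constant $w>-\frac{n-2}{n}$;
\item the matter is a scalar field whose potential satisfies $U\geq0$ and $\frac{dU}{d\phi}\leq-\frac{2}{\sqrt{n-1}}\,U$.
\end{enumerate}
Both bounds are sharp in every dimension.
\end{mainthm}

\begin{mainthm}[Section \ref{sec:IX}]\label{thm:B}
A Bianchi IX universe does not expand forever in either of the following cases:
\begin{enumerate}[(i)]
\item $\rho\geq0$ and $p_1,p_2,p_3\geq w\rho$, for a constant $w>-\frac13$;
\item $|p_1|,|p_2|,|p_3|\leq\rho$ and $p_1+p_2+p_3\geq(1-\sqrt3)\rho$.
\end{enumerate}
Both bounds are sharp.
\end{mainthm}

For $M=SU(2)$, Theorem \ref{thm:A}(i) answers the question of Heinzle and Uggla, and Theorem \ref{thm:A}(ii) covers the exponential potentials with $\lambda^2\geq2$, including the critical one. For orthogonal fluids with a linear equation of state we also deduce that the total lifetime is finite (Corollary \ref{cor:life}). Theorem \ref{thm:B}(i) includes tilted fluids and their mixtures, and Theorem \ref{thm:B}(ii) closes the gap between \cite{LW2} and \cite{CH}. The two parts of Theorem \ref{thm:B} come from the two ends of a one-parameter family of criteria. This family is complete: it decides which convex lower bounds on the pressures force recollapse (Theorem \ref{thm:convex}).

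Section \ref{sec:prelim} recalls the field equations and some curvature formulas. The general tools are a differential inequality for the normalized metric (Section \ref{sec:proj}) and a collapsing result (Section \ref{sec:collapse}). Sections \ref{sec:iso} and \ref{sec:IX} treat isotropic and anisotropic matter, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Einstein equations for invariant metrics}

Fix an $\mathrm{Ad}(G)$-invariant inner product $Q$ on $\g$, and identify the tangent space of $M$ at the trivial coset with $\m=\h^\perp$. An invariant metric is given by $g=Q(P\,\cdot,\cdot)$ for a positive operator $P$ on $\m$. A prime denotes $d/dt$. The shape operator $K$ of the slices is defined by
$$
P'=2PK.
$$
Let $r$ be the Ricci operator of $g$ and $R=\tr r$ its scalar curvature. Let $S$ be the spatial part of the stress-energy tensor, seen as an operator; its eigenvalues are $p_1,\dots,p_n$. The operators $P,K,r,S$ are all self-adjoint with respect to $g$, and for such an operator we write $|A|^2=\tr A^2$. The mean curvature $\theta$, the shear $\sigma\geq0$ and the volume scale $a$ are given by
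$$
\theta=\tr K,\qquad \sigma^2=|K|^2-\frac{\theta^2}{n},\qquad a=(\det P)^{1/2n},
$$
so that $a'=a\theta/n$. The evolution equation, the Gauss constraint and the Raychaudhuri equation read
\begin{align}
K'+\theta K+r&=S+\frac{\rho-\tr S}{n-1}\,\mathrm{Id},\label{evol}\\
2\rho&=R+\theta^2-|K|^2,\label{gauss}\\
\theta'&=-|K|^2-\frac{(n-2)\rho+\tr S}{n-1}.\label{ray}
\end{align}
The momentum constraint will play no role, and we assume nothing about the momentum density.

Most of our arguments end with the following observation.

\begin{lemma}\label{lem:ode}
Let $\kappa>0$. There are no $C^1$ functions $B>0$ and $L$ on a half-line $[t_0,\infty)$ such that $B'\leq L$ and $L'\leq-\kappa/B$.
\end{lemma}
\begin{proof}
Since $L$ decreases, $B$ grows at most linearly, so $\int dt/B=\infty$. Hence $L\to-\infty$, and $B$ becomes negative.
\end{proof}

\subsection{A Bochner estimate}

The topology of $M$ enters only through the next lemma. It is a variant of the estimate with which B\"ohm \cite{Bohm} proved finite extinction of the Ricci flow on compact homogeneous spaces.

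\begin{lemma}\label{lem:bochner}
If $M$ is not a torus, there is $\kappa_0>0$ such that $\tr(Pr)\geq\kappa_0$ for every invariant metric.
\end{lemma}
\begin{proof}
Let $(X_i)$ be a $Q$-orthonormal basis of $\g$ whose first $l$ elements span $[\g,\g]$, and regard its elements as Killing fields. The tensor $\sum_i X_i\otimes X_i$ is $G$-invariant and is the same for all $Q$-orthonormal bases. Evaluating it at the trivial coset in a basis adapted to $\h\oplus\m$, we see that $\sum_i|X_i|^2=\tr P$ and $\sum_i\Ric(X_i,X_i)=\tr(Pr)$ at every point. Bochner's formula $\frac12\Delta|X|^2=|\nabla X|^2-\Ric(X,X)$ for Killing fields then gives
$$
\tr(Pr)=\sum_i|\nabla X_i|^2.
$$

The function $f=\sum_{i\leq l}|X_i|^2$ is also constant. It is positive, since otherwise an abelian quotient of $G$ would act transitively and $M$ would be a torus. The structure constants $c_{ijk}$ of $[\g,\g]$ are totally skew, so $\sum_{i,j}c_{ijk}c_{ijk'}$ is the matrix of minus the Killing form. Let $4\kappa_0>0$ be its least eigenvalue. Using $[X,Y]=\nabla_XY-\nabla_YX$ we get
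$$
4\kappa_0f\leq\sum_{i,j\leq l}|[X_i,X_j]|^2\leq4f\sum_{i\leq l}|\nabla X_i|^2,
$$
and the lemma follows.
\end{proof}

\subsection{Left-invariant metrics on $SU(2)$}\label{sec:su2}

For $M=G=SU(2)$ we choose $Q$ so that a basis with $[E_1,E_2]=E_3$, and cyclically, is orthonormal. Let $x_1,x_2,x_3$ be the eigenvalues of $P$ and $e_1,e_2,e_3$ their elementary symmetric functions. By \cite{Milnor}, $r$ is diagonal in a $Q$-orthonormal eigenbasis of $P$, and for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{milnor}
r_i=\frac{x_i^2-(x_j-x_k)^2}{2e_3},\qquad R=\frac{4e_2-e_1^2}{2e_3}.
\end{equation}
We will use the classical inequalities $e_1^2\geq3e_2$, $e_2^2\geq3e_1e_3$ and $e_1e_2\geq9e_3$.

\section{The projected metric}\label{sec:proj}

From now on $M$ is not a torus. Define the \emph{projected metric} and its dual by
$$
\mu=\frac{P}{\tr P},\qquad \nu=\frac{P^{-1}}{\tr P^{-1}}.
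$$
The eigenvalues of $\mu$ range over the open standard simplex. This normalization was used for the homogeneous Ricci flow by Grama, Martins, Patr\~ao, Seco and Speran\c{c}a \cite{GMPSS}.

Call \emph{weight} a non-negative $g$-self-adjoint operator $\pi$ of trace one, and put
$$
\Var_\pi=\tr(\pi K^2)-\big(\tr(\pi K)\big)^2\geq0.
$$
Both $\mu$ and $\nu$ are weights. Let
$$
m=\tr(\mu K),\qquad h=\tr(\nu K).
$$
From $P'=2PK$ and $(P^{-1})'=-2KP^{-1}$ we obtain $(\log\tr P)'=2m$ and $(\log\tr P^{-1})'=-2h$. Differentiating once more,
\begin{equation}\label{mh}
m'=\tr(\mu K')+2\Var_\mu,\qquad h'=\tr(\nu K')-2\Var_\nu.
\end{equation}
The variances are controlled as follows. The first step of the proof is the inequality of Bhatia and Davis \cite{BD}.

\begin{lemma}\label{lem:var}
Let $\pi$ be a weight and $\bar k=\tr(\pi K)$. Then
$$
2\Var_\pi\;\leq\;|K|^2-\bar k^2-\frac{(\theta-\bar k)^2}{n-1}\;=\;\sigma^2-\frac{n}{n-1}\Big(\bar k-\frac\theta n\Big)^2.
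$$
\end{lemma}
\begin{proof}
The equality is obtained by expanding the squares. Both $\Var_\pi$ and the last expression are unchanged when a multiple of the identity is added to $K$, so we may assume $\bar k=0$. Let $k_1\leq\dots\leq k_n$ be the eigenvalues of $K$. The operator $(k_n-K)(K-k_1)$ is non-negative, and its trace against $\pi$ gives $\Var_\pi\leq-k_1k_n$. By the Cauchy--Schwarz inequality,
$$
|K|^2-2\Var_\pi\geq(k_1+k_n)^2+k_2^2+\dots+k_{n-1}^2\geq\frac{\theta^2}{n-1}.\qedhere
$$
\end{proof}

Besides the volume scale $a$ we use the \emph{trace scale} $b$, and we compare the two through
$$
b=\Big(\frac{\tr P}{n}\Big)^{1/2},\qquad s=\log\frac ba,\qquad u=s'=m-\frac\theta n.
$$
Note that $b'=bm$, that $|u|\leq\sigma$, and that $s\geq0$ by the inequality between the arithmetic and geometric means.

\begin{proposition}\label{prop:main}
With $\kappa=\kappa_0/n$, every closed homogeneous universe with slice $M$ satisfies
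\begin{align}
m'+\theta m&\leq|K|^2-m^2-\frac{(\theta-m)^2}{n-1}+\tr(\mu S)+\frac{\rho-\tr S}{n-1}-\frac\kappa{b^2},\label{mineq}\\
u'+\theta u&\leq\sigma^2-\frac n{n-1}u^2+\frac Rn+\tr(\mu S)-\frac{\tr S}{n}-\frac\kappa{b^2}.\label{uineq}
\end{align}
\end{proposition}
\begin{proof}
Insert \eqref{evol} in \eqref{mh}. Lemma \ref{lem:bochner} gives $\tr(\mu r)\geq\kappa/b^2$, and Lemma \ref{lem:var} then gives \eqref{mineq}. Subtracting $1/n$ times the trace of \eqref{evol} yields \eqref{uineq}.
\end{proof}

\section{A collapsing result}\label{sec:collapse}

A uniform strong energy condition does not prevent eternal expansion, as the examples of \cite{CH} show. It does force the projected metric to approach the boundary of the simplex. We will need this fact for the borderline case in Theorem \ref{thm:B}(ii).

\begin{theorem}\label{thm:collapse}
Suppose that the universe expands forever, that $|p_i|\leq\rho$ for all $i$, and that $(n-2)\rho+\tr S\geq(n-1)\varepsilon\rho$ for a constant $\varepsilon>0$. Then $a\theta$ is bounded on $[t_0,\infty)$,
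$$
\int_{t_0}^\infty a(\sigma^2+\rho)\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\frac ab=0.
$$
In particular $\det\mu=(a^2/nb^2)^n$ tends to zero.
\end{theorem}
\begin{proof}
Let $y=a\theta=na'>0$. By \eqref{ray},
$$
y'=a\Big(\theta'+\frac{\theta^2}n\Big)\leq-a(\sigma^2+\varepsilon\rho).
$$
This proves the first two claims. It also shows that $a$ grows at most linearly, so that $\int dt/a=\infty$.

By \eqref{gauss} we have $R\leq\sigma^2+2\rho$, so \eqref{uineq} gives $u'+\theta u\leq3(\sigma^2+\rho)-\kappa/b^2$. Put $J=au+\frac{n-1}{n}ys$. Since $y'\leq0\leq s$,
$$
J'=a(u'+\theta u)+\frac{n-1}{n}y's\leq3a(\sigma^2+\rho)-\frac{\kappa a}{b^2}.
$$
If $\int a\,b^{-2}dt$ diverged, then $J\to-\infty$. As $as'\leq J$, we would have $s'\leq-1/a$ for large $t$, and $s$ would become negative. Therefore the function $z=a^2/b^2=e^{-2s}\leq1$ satisfies $\int z\,a^{-1}dt<\infty$. Moreover
$$
|z'|=2z|u|\leq\frac za+a\sigma^2
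$$
is integrable, so $z$ has a limit. This limit is zero because $\int dt/a=\infty$.
\end{proof}

\section{Isotropic matter}\label{sec:iso}

In this section $S=p\,\mathrm{Id}$. By \eqref{gauss}, the function
\begin{equation}\label{E}
E=\sigma^2-R=\frac{n-1}{n}\theta^2-2\rho
\end{equation}
is negative exactly when the density exceeds that of a flat Friedmann model with the same mean curvature. It obeys the usual energy identity of a damped mechanical system, which we now derive.

The trace-free part of \eqref{evol} gives $(\sigma^2)'=-2\theta\sigma^2-2\tr(rK)+2\theta R/n$. In the first variation of the scalar curvature, the divergence terms are constant on the compact manifold $M$ and hence vanish. Thus $R'=-2\tr(rK)$, and
\begin{equation}\label{Eprime}
E'+\frac2n\theta E=-\frac{2(n-1)}{n}\theta\sigma^2.
\end{equation}
In particular $a^2E$ is non-increasing during expansion.

\subsection{Perfect fluids}

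We first construct a monotone quantity for the regime $E>0$.

\begin{lemma}\label{lem:fluid}
Suppose that $\theta>0$, $E>0$, $\rho\geq0$ and $(n-2)\rho+np\geq0$ on an interval. Let $\zeta=\sqrt E$ and
$$
L=b\Big(u+\frac{n-1}{n}\theta+\frac{2\zeta}{\sqrt{n(n-1)}}\Big).
$$
Then $b'\leq L$ and $L'\leq-\kappa/b$ on this interval.
\end{lemma}
\begin{proof}
The first inequality holds because $b'=b(u+\theta/n)$. Using \eqref{uineq} with $R=\sigma^2-\zeta^2$, then \eqref{ray}, and then \eqref{Eprime}, we get
\begin{align*}
\frac{(bu)'}b&\leq-\frac{n-1}{n}\theta u-\frac{u^2}{n-1}+\frac{n+1}{n}\sigma^2-\frac{\zeta^2}n-\frac\kappa{b^2},\\
\frac{(b\theta)'}b&\leq\theta u-\sigma^2,\\
\frac{(b\zeta)'}b&=u\zeta-\frac{n-1}{n}\,\frac\theta\zeta\,\sigma^2\leq u\zeta-\sqrt{\frac{n-1}{n}}\;\sigma^2.
\end{align*}
In the last step we used $\zeta^2\leq\frac{n-1}{n}\theta^2$, which follows from \eqref{E} and $\rho\geq0$. Add the three lines with the coefficients which appear in $L$. The terms in $\theta u$ and in $\sigma^2$ cancel, and what remains is
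$$
\frac{L'}b\leq-\Big(\frac u{\sqrt{n-1}}-\frac\zeta{\sqrt n}\Big)^2-\frac\kappa{b^2}.\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:fluid}
If $\rho\geq0$ and $p\geq w\rho$ for a constant $w>-\frac{n-2}{n}$, then the universe does not expand forever.
\end{theorem}
\begin{proof}
Suppose that $\theta>0$ on $[t_0,\infty)$. By Lemmas \ref{lem:fluid} and \ref{lem:ode}, $E$ cannot stay positive. Since $a^2E$ is non-increasing, $E\leq0$ from some time on. If $E$ vanished on an interval, \eqref{Eprime} would give $\sigma=0$ there, hence $u=0$ and $R=0$, contradicting \eqref{uineq}. So there is $\delta>0$ such that $a^2E\leq-2\delta$ for all large $t$, and then $\rho\geq\delta/a^2$ by \eqref{E}.

Let $\varepsilon=(n-2+nw)/(n-1)>0$. By \eqref{ray}, for large $t$,
$$
a''=\frac an\Big(\theta'+\frac{\theta^2}n\Big)\leq-\frac{\varepsilon a\rho}{n}\leq-\frac{\varepsilon\delta}{na}.
$$
This contradicts Lemma \ref{lem:ode} with $B=a$ and $L=a'$.
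\end{proof}

No equation of state was used. If $p=w\rho$, then $\rho$ is a constant multiple of $a^{-n(1+w)}$ and \eqref{evol} is an ordinary differential equation for $(P,K)$. A standard continuation argument (compare \cite{Rendall}) then gives the full picture.

\begin{corollary}\label{cor:life}
Consider an orthogonal perfect fluid with $\rho\geq0$ and $p=w\rho$, where $w>-\frac{n-2}{n}$. Every maximal solution is defined on a bounded interval $(t_-,t_+)$, on which $\theta$ decreases strictly from $+\infty$ to $-\infty$. In particular, exactly one slice has zero mean curvature, and timelike curves have length at most $t_+-t_-$.
\end{corollary}
\begin{proof}
By \eqref{ray}, $\theta'\leq-|K|^2\leq-\theta^2/n$. If $\theta$ were constant on an interval, then $K=0$ and $\rho=0$ there, so $R=0$, contradicting \eqref{uineq}. Thus $\theta$ decreases strictly. If $t_+=\infty$, then $\theta$ becomes negative by Theorem \ref{thm:fluid}, and therefore blows up in finite time. Hence $t_+<\infty$.

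Suppose that $\theta$ is bounded near $t_+$. Then $|K|^2$ is integrable near $t_+$, so $P$ stays in a compact set of positive operators. Consequently $R$ is bounded, and so is $K$ by \eqref{gauss}. The solution then extends past $t_+$, a contradiction. Reversing time gives the statements about $t_-$.
\end{proof}

\subsection{Scalar fields}

A homogeneous scalar field $\phi(t)$ with smooth potential $U$ satisfies
$$
\rho=\tfrac12\phi'^2+U,\qquad p=\tfrac12\phi'^2-U,\qquad\phi''+\theta\phi'+U_\phi=0.
$$
Put $\beta=1/\sqrt{n-1}$. The matter term in \eqref{ray} is $-\phi'^2+2\beta^2U$, which has no sign, and the matter terms in \eqref{mineq} add up to $2\beta^2U$. Both occurrences of $U$ can be absorbed by a multiple of $\phi''$. The weight $e^{\beta\phi}$ below is the conformal factor of the string frame, familiar from dilaton gravity.

\begin{lemma}\label{lem:scalar}
Suppose that $U_\phi\leq-2\beta U$. Let $\Theta=\theta-\beta\phi'$ and $L=b(m+\theta-2\beta\phi')$. Then
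$$
(e^{\beta\phi}\Theta)'\leq-e^{\beta\phi}\,|K-\beta\phi'\,\mathrm{Id}|^2\qquad\text{and}\qquad L'\leq-\frac\kappa b.
$$
\end{lemma}
\begin{proof}
We have $-\beta\phi''\leq\beta\theta\phi'-2\beta^2U$. Together with \eqref{ray} this gives
$$
\Theta'+\beta\phi'\Theta\leq-|K|^2+2\beta\theta\phi'-(1+\beta^2)\phi'^2,
$$
which is the first inequality because $1+\beta^2=n\beta^2$. In the same way, \eqref{mineq} and \eqref{ray} give
\begin{align*}
\frac{L'}b&=(m'+\theta m)+m^2+\theta'-2\beta\phi''-2\beta m\phi'\\
&\leq-\beta^2(\theta-m)^2+2\beta(\theta-m)\phi'-\phi'^2-\frac\kappa{b^2}
=-\big(\beta(\theta-m)-\phi'\big)^2-\frac\kappa{b^2}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:scalar}
If $U\geq0$ and $U_\phi\leq-\frac2{\sqrt{n-1}}U$, then the universe does not expand forever.
\end{theorem}
\begin{proof}
Suppose that $\theta>0$ on $[t_0,\infty)$.

Assume first that $\Theta\geq0$ on the whole half-line, and let $\tau(t)=\int_{t_0}^te^{-\beta\phi}$. We claim that $\tau\to\infty$. By Lemma \ref{lem:scalar}, $\Theta$ is bounded by a constant times $e^{-\beta\phi}$, and $e^{\beta\phi}|K-\beta\phi'\,\mathrm{Id}|^2$ is integrable. If $\tau$ were bounded, then $\Theta$ would be integrable, and so would $|K-\beta\phi'\,\mathrm{Id}|$, by the Cauchy--Schwarz inequality. Since
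$$
(n-1)\beta\phi'=\Theta-\tr(K-\beta\phi'\,\mathrm{Id}),
$$
the field $\phi$ would be bounded, and then $\tau\to\infty$ after all. This proves the claim. Now $B=e^{-\beta\phi}b$ satisfies
$$
\frac{dB}{d\tau}=b(m-\beta\phi')=L-b\Theta\leq L,\qquad\frac{dL}{d\tau}\leq-\frac\kappa B,
$$
contradicting Lemma \ref{lem:ode}.

Hence $\Theta$ is negative at some time. From that time on $e^{\beta\phi}\Theta\leq-\delta$ for a constant $\delta>0$. It follows that $\beta\phi'>\theta>0$ and that $(e^{\beta\phi})'\geq\delta$, so $\phi\to\infty$. By \eqref{E},
$$
E\leq\frac{n-1}{n}\beta^2\phi'^2-\phi'^2<0.
$$
As $a^2E$ is non-increasing and $2\rho\geq-E$, the function $a^2\rho$ is bounded away from zero. On the other hand,
$$
(a^2U)'\leq\Big(\frac{2\theta}n-2\beta\phi'\Big)a^2U\leq-\frac{2(n-1)}{n}\beta\phi'\,a^2U,
$$
so $a^2U\to0$. Therefore $p=\rho-2U\geq0$ for large $t$, contradicting Theorem \ref{thm:fluid}.
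\end{proof}

The following well-known solutions show that both thresholds are sharp, and complete the proof of Theorem \ref{thm:A}.

\begin{example}\label{ex:cone}
Let $g_0$ be an invariant Einstein metric with scalar curvature $R_0>0$, for instance a round sphere. The universe $g(t)=t^2g_0$ expands forever. By \eqref{evol}--\eqref{ray} its stress is isotropic, with
$$
2\rho t^2=R_0+n(n-1),\qquad p=-\frac{n-2}{n}\rho.
$$
The same $\rho$ and $p$ are produced by the scalar field $\phi=\frac2\lambda\log t$ with potential $U=\frac{2(n-1)}{\lambda^2}e^{-\lambda\phi}$, provided that $4n/\lambda^2=R_0+n(n-1)$. By rescaling $g_0$ we obtain every $\lambda$ with $0<\lambda<2/\sqrt{n-1}$.
\end{example}

\section{Anisotropic matter in Bianchi IX}\label{sec:IX}

We now take $M=SU(2)$, with the notation of Section \ref{sec:su2}, and allow arbitrary stresses. For a parameter $q$ put
$$
c=2q^2+2q-1,\qquad\eta=\frac{c-q^2}2=\frac{q^2+2q-1}2.
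$$
Both increase with $q\geq0$. The first vanishes at $q_0=(\sqrt3-1)/2$ and the second at $\sqrt2-1$. For $q_0\leq q<1$ we study the condition
\begin{equation}\label{Cq}\tag{$C_q$}
p_1+p_2+p_3+c\,p_i\geq-2q\rho,\qquad i=1,2,3.
\end{equation}

\subsection{A monotone quantity}

The scale adapted to this problem is $\ell=e_2^{1/4}$. Since $e_2=\det P\cdot\tr P^{-1}$, its logarithmic derivative is
$$
k:=\frac{\ell'}\ell=\frac{\theta-h}2=\tr(\omega K),\qquad\text{where}\quad\omega=\frac{\mathrm{Id}-\nu}2.
$$
Note that $\omega$ is a weight. We also set
$$
\xi=\frac{e_1}{e_2},\qquad D=\frac1{2e_2e_3}\sum_{i<j}x_ix_j(x_i-x_j)^2,\qquad Z=|K|^2-h^2-2k^2.
$$
Clearly $D\geq0$, and $Z\geq2\Var_\nu\geq0$ by Lemma \ref{lem:var}.

\begin{lemma}\label{lem:curv}
We have
$$
R=\tfrac32\xi-D,\qquad\tr(\omega r)=\tfrac12\xi,\qquad\tr(\mu r)=\frac6{e_1}-R.
$$
Moreover $\xi\geq\ell^{-2}$ and $R\leq3\ell^{-2}$.
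\end{lemma}
\begin{proof}
Expanding in elementary symmetric functions,
\begin{align*}
\sum_{i<j}x_ix_j(x_i-x_j)^2&=e_1^2e_2+3e_1e_3-4e_2^2,\\
\sum_ix_i\big(x_i^2-(x_j-x_k)^2\big)&=e_1^3-4e_1e_2+12e_3.
\end{align*}
With \eqref{milnor}, these give the first and third identities. The eigenvalues of $\nu$ are $x_jx_k/e_2$, so $\tr(\nu r)=\frac12\xi-D$, and the second identity follows from the first. The bound on $\xi$ follows from $e_1^2\geq3e_2$. Finally, $R\leq0$ if $e_1^2\geq4e_2$, and otherwise $R\leq\frac32\xi\leq3\ell^{-2}$.
\end{proof}

By \eqref{mh}, $k'=\tr(\omega K')+\Var_\nu$. So \eqref{evol} and Lemma \ref{lem:curv} give
\begin{align}
k'+\theta k&=\Var_\nu-\tfrac12\xi+\tr(\omega S)+\tfrac12(\rho-\tr S),\label{kprime}\\
m'+\theta m&=2\Var_\mu+R-\frac6{e_1}+\tr(\mu S)+\tfrac12(\rho-\tr S).\label{mprime}
\end{align}

\begin{proposition}\label{prop:Phi}
Suppose that \eqref{Cq} holds, with $q_0\leq q<1$, and let $\Phi=\theta+ck$. Then
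$$
\frac{(\ell\Phi)'}\ell\leq-(h-qk)^2-\frac Z2-\eta D-\frac{(1-q)^2}4\,\xi.
$$
\end{proposition}
\begin{proof}
The left-hand side equals $\theta'+ck'+k\theta+ck^2$. By \eqref{ray} and \eqref{kprime}, its matter terms add up to
$$
-\tfrac12\big(\tr S+c\tr(\nu S)+2q\rho\big)+2\eta\rho.
$$
Since $\tr(\nu S)$ is a convex combination of the $p_i$, condition \eqref{Cq} bounds this by $2\eta\rho$, which equals $\eta(R+\theta^2-|K|^2)$ by \eqref{gauss}. Writing $|K|^2=h^2+2k^2+Z$, we obtain
\begin{align*}
\frac{(\ell\Phi)'}\ell\leq{}&\big[\eta\theta^2-(1+\eta)(h^2+2k^2)+(1-c)k\theta+ck^2\big]\\
&+\big[c\Var_\nu-(1+\eta)Z\big]+\big[\eta R-\tfrac c2\xi\big].
\end{align*}
Substituting $\theta=h+2k$, the first bracket becomes
$$
-h^2+(4\eta+1-c)hk+(2\eta-c)k^2=-(h-qk)^2.
$$
As $c\geq0$, the second is at most $-(1+\eta-\frac c2)Z=-(1-\frac{q^2}2)Z\leq-\frac Z2$. By Lemma \ref{lem:curv} the third equals $-\eta D+\frac12(3\eta-c)\xi$, and $3\eta-c=-\frac12(1-q)^2$.
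\end{proof}

\begin{corollary}\label{cor:large}
If \eqref{Cq} holds with $\sqrt2-1\leq q<1$, then the universe does not expand forever.
\end{corollary}
\begin{proof}
Here $\eta\geq0$ and $c>0$. While $\theta>0$, the function $L=\ell\Phi/c$ satisfies $\ell'\leq L$ and $L'\leq-(1-q)^2/(4c\ell)$. Now apply Lemma \ref{lem:ode}.
\end{proof}

\subsection{The critical range}

For $q<\sqrt2-1$ the term $-\eta D$ has the wrong sign. When the smallest axis collapses, $D$ is the potential energy of the fast oscillations of the other two. We compensate for it with the virial-type term
$$
v=m-k=\tr(NK),\qquad N=\mu-\omega.
$$

\begin{lemma}\label{lem:virial}
Suppose that $|p_i|\leq\rho$ for all $i$, and let $W=|K|^2+\rho$. There is an absolute constant $C$ such that
$$
\frac{(\ell v)'}\ell\leq Z+\frac\xi2-\frac23D+C\,\frac{a^3}{\ell^2}\sqrt D\;W.
$$
\end{lemma}
\begin{proof}
Subtracting \eqref{kprime} from \eqref{mprime},
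$$
\frac{(\ell v)'}\ell=(k-\theta)v+\tr(NS)+2\Var_\mu-\Var_\nu+\Big(R-\frac6{e_1}+\frac\xi2\Big).
$$
For the curvature term, \eqref{milnor}, $-R\leq D$ and $e_1e_2\geq9e_3$ give
$$
R-\frac6{e_1}=-D+\frac{3(e_1^2-4e_2)}{2e_1e_2}=-D-\frac{3e_3}{e_1e_2}R\leq-\frac23D.
$$
For the variance, $2\mu=\mathrm{Id}-\nu+2N$ gives
$$
2\Var_\mu=Z-\Var_\nu+2\tr(NK^2)-2v(m+k).
$$
Let $\|N\|$ be the sum of the absolute values of the eigenvalues of $N$. Each of the terms $(k-\theta)v$, $\tr(NS)$, $\tr(NK^2)$ and $v(m+k)$ is bounded in absolute value by an absolute constant times $\|N\|W$. It remains to estimate $\|N\|$. The $i$-th eigenvalue of $N$ is
$$
\frac{x_i}{e_1}-\frac{x_i(e_1-x_i)}{2e_2}=\frac1{2e_1e_2}\sum_{j\neq i}x_ix_j(x_i-x_j).
$$
Hence, by the Cauchy--Schwarz inequality and $e_1^2\geq3e_2$,
$$
\|N\|\leq\frac1{e_1e_2}\sum_{i<j}x_ix_j|x_i-x_j|\leq\frac{\sqrt{2e_3D}}{e_1}\leq\frac{a^3}{\ell^2}\sqrt D.\qedhere
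$$
\end{proof}

\begin{proposition}\label{prop:small}
If $|p_i|\leq\rho$ for all $i$ and \eqref{Cq} holds with $q_0\leq q<\sqrt2-1$, then the universe does not expand forever.
\end{proposition}
\begin{proof}
Suppose that it does. Below, $C$ denotes constants which do not depend on $t$. Summing \eqref{Cq} over $i$ and using $3+c=2(1+q+q^2)$, we get
\begin{equation}\label{sum}
\tr S\geq-\frac{3q}{1+q+q^2}\,\rho.
\end{equation}
The fraction is less than $1$, so Theorem \ref{thm:collapse} applies. The inequality $e_2^2\geq3e_1e_3$ reads $(a/\ell)^4\leq a/3b$. Thus $a\leq\ell$ and $a/\ell\to0$.

In the present range of $q$ we have
$$
0\leq c<\frac14,\qquad-\eta\leq\frac{q_0^2}2<\frac1{14},\qquad\frac{(1-q)^2}4>\frac1{12}.
$$
Let $L=\ell(\Phi+v/8)$. Proposition \ref{prop:Phi} and Lemma \ref{lem:virial} give
$$
\frac{L'}\ell\leq-\frac\xi{48}-\frac D{84}+C\frac{a^3}{\ell^2}\sqrt D\;W\leq-\frac\xi{48}-\frac D{168}+C\frac{a^6}{\ell^4}W^2.
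$$

We bound the two factors of $W^2$ in different ways. First, \eqref{gauss} and Lemma \ref{lem:curv} give
\begin{equation}\label{W}
|K|^2\leq W\leq\theta^2+R\leq\theta^2+\frac3{\ell^2},
\end{equation}
so $W\leq C/a^2$, because $a\theta$ is bounded and $a\leq\ell$. Second, $\frac23\theta^2=\sigma^2+2\rho-R\leq\sigma^2+2\rho+D$, so $W\leq2(\sigma^2+\rho+D)$. Consequently
$$
\frac{a^6}{\ell^4}W^2\leq C\Big(\frac a\ell\Big)^4(\sigma^2+\rho+D).
$$
Since $a/\ell\to0$, the term in $D$ is absorbed by $-D/168$ for large $t$, and we are left with
\begin{equation}\label{Lprime}
L'\leq-\frac1{48\,\ell}+Ca(\sigma^2+\rho).
\end{equation}
The last term is integrable by Theorem \ref{thm:collapse}, so $L$ is bounded above.

On the other hand, $|m|,|k|\leq|K|$ implies $|ck+v/8|\leq\frac12|K|$, and \eqref{W} implies $\ell\theta\geq\ell|K|-\sqrt3$. Hence
\begin{equation}\label{Llower}
L\geq\tfrac12\ell|K|-\sqrt3.
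\end{equation}
It follows that $\ell'\leq\ell|K|$ is bounded above, so $\int dt/\ell=\infty$. Now \eqref{Lprime} gives $L\to-\infty$, contradicting \eqref{Llower}.
\end{proof}

Corollary \ref{cor:large} and Proposition \ref{prop:small} together prove the following.

\begin{theorem}\label{thm:IX}
Let $q_0\leq q<1$. A Bianchi IX universe which satisfies \eqref{Cq} and $|p_i|\leq\rho$ for all $i$ does not expand forever. If $q\geq\sqrt2-1$, the hypothesis $|p_i|\leq\rho$ can be dropped.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (ii) is the case $q=q_0$, where $c=0$. For part (i), choose $q\in[\sqrt2-1,1)$ so close to $1$ that $w\geq-q/(1+q+q^2)$. Then $\tr S+cp_i\geq(3+c)w\rho\geq-2q\rho$, which is \eqref{Cq}. The bound in (i) is sharp by Example \ref{ex:cone}. The bound in (ii) is sharp by \cite{CH}, or by Example \ref{ex:lrs} below with $q=q_0$.
\end{proof}

\begin{remark}
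Consider a tilted perfect fluid with proper density $\varrho\geq0$ and pressure $p\geq w\varrho$, where we may assume $-1/3<w\leq0$. If $V$ is the spatial part of its velocity, then $\rho=\varrho+(\varrho+p)|V|^2\geq\varrho$ and $S=p\,\mathrm{Id}+(\varrho+p)V\otimes V$. Hence $p_i\geq w\varrho\geq w\rho$, and Theorem \ref{thm:B}(i) applies. The inequality $S\geq w\rho\,\mathrm{Id}$ is preserved under sums, so mixtures are covered too, whether or not their components interact.
\end{remark}

\subsection{Completeness of the criteria}

Each condition \eqref{Cq} is saturated in the limit by a universe which expands forever. The examples below have the same asymptotic form as those of Calogero and Heinzle \cite{CH}, with borderline growth of the two large axes.

\begin{example}\label{ex:lrs}
For $0<q<1$ and large $t$, consider the diagonal metric with $x_1=x_2=(t\log t)^2$ and $x_3=t^{2q}$, and define the stress-energy tensor by the Einstein equations. By \eqref{milnor}, $t^2r\to0$. Both $tK$ and $-t^2K'$ tend to $\mathrm{diag}(1,1,q)$. So the universe expands forever, and \eqref{evol}--\eqref{ray} give $t^2\rho\to1+2q$ and
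$$
\frac{(p_1,p_2,p_3)}\rho\longrightarrow\gamma(q):=-\frac{(q^2,q^2,1)}{1+2q}.
$$
The momentum density vanishes by symmetry, so the dominant and strong energy conditions hold for large $t$. The limit $\gamma(q)$ gives equality in \eqref{Cq} for $i=3$.
\end{example}

By a \emph{convex pressure bound} we mean a non-empty open convex set $\mathcal W\subset\R^3$ which is invariant under permutations of the coordinates and under increasing any coordinate. We say that $\mathcal W$ \emph{forces recollapse} if no Bianchi IX universe with $\rho>0$, $|p_i|\leq\rho$ and $(p_1,p_2,p_3)/\rho$ confined to a compact subset of $\mathcal W$ expands forever.

\begin{theorem}\label{thm:convex}
A convex pressure bound forces recollapse if and only if it contains none of the points $\gamma(q)$, $0<q<1$.
\end{theorem}
\begin{proof}
The condition is necessary by Example \ref{ex:lrs}. Conversely, assume that it holds. Being open, $\mathcal W$ also omits $\gamma(0)$ and $\gamma(1)$. Let $F_q(x,y)=x+q(1+q)y+q$, and consider the planar convex sets
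$$
\mathcal V=\{(x,y):(x,x,y)\in\mathcal W\},\qquad\Omega=\{(x,y):F_q(x,y)\leq0\text{ for all }q\in[0,1]\}.
$$
The set $\mathcal V$ is open and non-empty. The set $\Omega$ contains $-(q^2,1)/(1+2q)$ for every $q\in[0,1]$, because $F_{q'}$ takes the value $-(q-q')^2/(1+2q)$ at this point.

We claim that the two sets are disjoint. Let $(x,y)$ belong to both. If $y\leq-1/3$, choose $q\in[0,1]$ with $-1/(1+2q)=\max(y,-1)$. Then $F_q(x,y)\leq0$ shows that $(x,x,y)\leq\gamma(q)$ in each coordinate, so $\gamma(q)\in\mathcal W$. If $y>-1/3$, then $F_1(x,y)\leq0$ gives $2x+y<-1$. The barycenter of the permutations of $(x,x,y)$ then lies below $\gamma(1)$, so $\gamma(1)\in\mathcal W$. Both cases are excluded, which proves the claim.

Hence there is a non-zero linear form $Ax+By$ whose values on $\mathcal V$ exceed its supremum over $\Omega$. Since $\Omega$ is stable under translations in the directions $(0,-1)$ and $(-2,1)$, we have $0\leq B\leq2A$. After scaling, $A=1$ and $B=q(1+q)$ for some $q\in[0,1]$. As $F_q$ vanishes at a point of $\Omega$, it is positive on $\mathcal V$. If $(w_1,w_2,w_3)\in\mathcal W$, then $(\frac{w_1+w_2}2,w_3)\in\mathcal V$. Permuting the coordinates, we conclude that on $\mathcal W$
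$$
w_1+w_2+w_3+(2q^2+2q-1)w_i>-2q,\qquad i=1,2,3.
$$

If $q_0\leq q<1$, this is \eqref{Cq}. If $q=1$, then on any compact subset of $\mathcal W$ the strict inequalities persist when $q$ is slightly decreased. If $q<q_0$, summing over $i$ as in \eqref{sum} gives $w_1+w_2+w_3>-3q/(1+q+q^2)>-2q_0$, which implies $(C_{q_0})$. In every case Theorem \ref{thm:IX} applies.
\end{proof}

\end{document}
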